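# Reaching the causal limit of energy harvesting by coupling three oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of piezoelectric oscillators driven by Ornstein–Uhlenbeck noises are optimized over all potentials, linear or not. For any mass and any number of units, a closed-form ceiling relates output power to efficiency. As the mass tends to zero, three units coupled through a static potential attain the whole ceiling, and so match the best feedback controller that does no net work. They then exceed every linear network in both power and efficiency, and the gain in power is unbounded as the piezoelectric coupling weakens.

## 1 Introduction

Small sensors can dispense with batteries if they collect energy from the vibrations around them. Such vibrations are seldom tuned to a resonance, which has motivated the use of nonlinear springs [1] and of coupled units.

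Peña Rosselló, Wio, Deza and Hänggi [2] studied a ring of monostable piezoelectric oscillators driven by Ornstein–Uhlenbeck (OU) noises. They found numerically that soft wells and counter-phase coupling improve the output, and that two or three units perform best. How much the best possible coupling can deliver was left open.

Most of the available evidence favors linear devices. For white noise, power bounds [3,4] leave little room for nonlinearity, and a comparison of single oscillators under colored noise points the same way [5]. The linear oscillator under OU noise is solved exactly [6], and harmonic chains have been proposed to improve on it [7]. When a controller is allowed, the limit is set by optimal causal feedback, both for harvesters [8] and for active particles [9]. Ratchets rectify colored noise without a controller [10,11], but we know of no static potential shown to reach the feedback limit.

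This work determines the optimum over all potentials in the small-mass limit, and bounds it for every mass. After the model and its linear version (Secs. 2.1 and 2.2), we derive the ceiling (Sec. 2.3). The main result, that three units reach it, is stated in Sec. 2.4 and proved in Secs. 2.5–2.7. Section 3 discusses its scope.

## 2 Methods and results

### 2.1 Model

We take the model of [2] with an arbitrary potential:

$$m\ddot x=-\nabla U(x)-m\gamma\dot x-K_vV+\sigma\xi,\qquad \dot V=K_c\dot x-V/\tau_p .$$

Here $x,V,\xi\in\mathbb R^N$, and the components of $\xi$ are independent stationary OU noises with correlation time $\tau$. We choose units in which $\tau$, the friction coefficient $m\gamma$ and the rms force equal one. With $v=\dot x$ and $u=V/K_c$,

$$\mu\dot v=f-v-\nabla U(x),\qquad f=\xi-\theta u,\qquad \dot u=v-au,\qquad d\xi=-\xi\,dt+\sqrt2\,dB, \tag{1}$$

where $B$ is a Brownian motion and

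$$\mu=\frac1{\gamma\tau},\qquad a=\frac{\tau}{\tau_p},\qquad \theta=\frac{K_vK_c\tau}{m\gamma}$$

are positive. The values used in [2] are $\mu=\theta=1$, $a=1/2$.

A potential is *admissible* if it is $C^2$ on an open set $\Omega\subset\mathbb R^N$, is bounded below, and tends to $+\infty$ at the boundary points of $\Omega$, if there are any. Walls are thus allowed. The initial state $(x,v,u)$ is independent of the noise and has a bounded density with compact support.

The energy $H=\mu|v|^2/2+U+\theta|u|^2/2$ obeys

$$\dot H=\xi\cdot v-|v|^2-\theta a|u|^2 . \tag{2}$$

Hence $\mathbb EH(t)$ and $\int_0^t\mathbb E(|v|^2+|u|^2)$ grow at most linearly. We write $\langle\cdot\rangle$ for the limit of $(Nt)^{-1}\int_0^t\mathbb E(\cdot)$ along a sequence $t\to\infty$ on which the second moments converge and $\mathbb E|u(t)|^2=o(t)$. Such sequences exist by the linear growth bound, and the results hold for any of them.

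The output power per unit and the efficiency are

$$P=\theta a\langle|u|^2\rangle,\qquad \eta=P/\langle\xi\cdot v\rangle .$$

For a lossless transducer, $P$ is the power $V_{\rm rms}^2/R$ delivered to the load. Equation (2) gives $\langle|v|^2\rangle\le1$ and $P\le1/4$. Differentiating $|u|^2$ and $\xi\cdot u$ gives

$$\langle u\cdot\dot u\rangle=0,\qquad \langle\xi\cdot\dot u\rangle=\langle\xi\cdot u\rangle,\qquad \langle\xi\cdot v\rangle=(1+a)\langle\xi\cdot u\rangle . \tag{3}$$

We abbreviate $b=a(a+\theta)$ and $S=1+\mu+\mu a$.

### 2.2 Linear coupling

A quadratic potential splits into independent normal modes of stiffness $\lambda\ge0$. Each is an oscillator of the kind solved in [6]. Its transfer function from $\xi$ to $u$ is $s/L(s)$, with $L(s)=(\mu s^2+s+\lambda)(s+a)+\theta s$. Integrating over the OU spectrum gives

$$\langle u^2\rangle=\frac{S}{[\lambda+(a+\theta)(1+\mu a)]\,L(1)},\qquad \langle\xi v\rangle=\frac{1+a}{L(1)} .$$

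Both power and efficiency decrease with $\lambda$. This accounts for the benefit of counter-phase coupling found in [2], which softens the modes. It also shows that no linear network exceeds the free unit ($\lambda=0$), for which

$$P_{\rm lin}=\frac{\theta aS}{(a+\theta)(1+\mu a)(S+a+\theta)}<\theta,\qquad \eta_{\rm lin}=\frac{\theta aS}{(1+a)(a+\theta)(1+\mu a)} . \tag{4}$$

### 2.3 A ceiling for any coupling

For $\rho>0$, define

$$\Pi(\rho)=\frac{\theta a(1+a)^2\rho}{(1+\rho)(\rho+b)^2},\qquad \eta(\rho)=\frac{\theta a}{\rho+b},\qquad \kappa=\frac{1+\mu a}{S}<1 .$$

**Theorem 1.** *For any $N$ and any admissible $U$ with $P>0$, the efficiency equals $\eta(\rho)$ for some $\rho>0$, and $P\le\kappa\,\Pi(\rho)$.*

*Proof.* Put $A=\langle|u|^2\rangle$, $A'=\langle|\dot u|^2\rangle$ and $D=\langle\xi\cdot u\rangle$. Since $U$ is bounded below, Eqs. (2) and (3) give $(1+a)D\ge A'+bA$. Thus $D>0$, and $A'\ge D^2>0$ by Eq. (3). Define $\rho$ by $(1+a)D=(\rho+b)A$. Then $\eta=\eta(\rho)$ and $\rho\ge A'/A$, so

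$$\frac{P}{\Pi(\rho)}=\frac{D^2}{A}\Big(1+\frac1\rho\Big)\le Q,\qquad Q:=\frac{D^2}A+\frac{D^2}{A'} . \tag{5}$$

By Eq. (3), the process $\chi_0=Du/A+D\dot u/A'$ satisfies $\langle\chi_0\cdot\xi\rangle=\langle|\chi_0|^2\rangle=Q$. The Cauchy–Schwarz inequality gives $Q\le1$.

To obtain $Q\le\kappa$ we adapt an idea from information thermodynamics: dissipation limits the rate at which a system learns about its input [12,13]. For a given noise path, the flow of $z=(x,v,u)$ is a diffeomorphism with Jacobian $e^{-N(a+1/\mu)t}$. It is defined in both time directions, by Eq. (2).

Let $\mathbb P$ be the joint law of the noise on $[0,t]$ and of $z(t)$. Let $\mathbb P'$ be the law under which the noise is OU and $z(t)$ is independent of it, with density $\nu\propto(1+|z|^2)^{-2N}$. If $p_0$ is the initial density, the relative entropy of $\mathbb P$ with respect to $\mathbb P'$ is

$$\mathbb E\log p_0(z(0))+N(a+1/\mu)t-\mathbb E\log\nu(z(t))\le N(a+1/\mu)t+O(\log t). \tag{6}$$

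Under $\mathbb P'$ the time-reversed noise is OU, driven by a Brownian motion $\tilde B$, and the reversed $z$ is adapted. Take $\chi=c\chi_0$ and $\phi=\sqrt2(\chi-\alpha\xi)$, with constants $c,\alpha$, and put

$$X=\int\phi\cdot d\tilde B-\frac12\int|\phi|^2 .$$

Then $\mathbb E'e^X\le1$, so by Jensen's inequality $\mathbb EX$ is at most the relative entropy (6).

The $\alpha$ term of the stochastic integral has mean zero, because it involves only the noise. Since $\chi$ is $C^1$ in time, the other term equals

$$-\int\chi\cdot d\xi+\int\chi\cdot\xi=2\int\chi\cdot\xi-\sqrt2\int\chi\cdot dB,$$

and the last integral has mean zero under $\mathbb P$. Therefore

$$2\langle\chi\cdot\xi\rangle-\langle|\chi-\alpha\xi|^2\rangle\le a+1/\mu .$$

With $\alpha=cQ$ this reads $2cQ-c^2Q(1-Q)\le a+1/\mu$, for every $c$. Hence $Q<1$ and $Q/(1-Q)\le a+1/\mu$, which is $Q\le\kappa$. ∎

Substituting Eq. (4) shows that the free unit gives equality, at $\rho=(a+\theta)/S$.

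The weaker bound $P\le\Pi(\rho)$ used only causality and the energy balance. It therefore also holds if $-\nabla U$ is replaced by any nonanticipating force that supplies no net work. It is the causal limit of this model, in the spirit of [8].

### 2.4 Three units reach the ceiling

**Theorem 2.** *Let $N\ge3$ and $a,\theta,\rho,\varepsilon>0$. There are a smooth admissible potential on a bounded set $\Omega$ and a number $\mu_0>0$ such that, for all $\mu<\mu_0$,*

$$P\ge\Pi(\rho)-\varepsilon,\qquad \eta\ge\eta(\rho)-\varepsilon .$$

The derivative of $\Pi$ has the sign of $b-\rho-2\rho^2$, and $\kappa\to1$ as $\mu\to0$. The two theorems thus give the exact optimum for every $N\ge3$:

$$\boxed{\;\lim_{\mu\to0}\ \sup_U P=P^*=\frac{\theta a(1+a)^2}{4\rho_*(1+\rho_*)^3},\qquad \rho_*=\frac{\sqrt{1+8a(a+\theta)}-1}{4}.\;} \tag{7}$$

In this limit the best linear network sits on the same curve, at $\rho=a+\theta>\rho_*$. It is therefore strictly beaten in both power and efficiency, for all $a$ and $\theta$.

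Moreover, $P^*\to1/4$ as $a\to0$, whatever the value of $\theta$. By Eq. (4), linear networks deliver less than $\theta$ for every load and mass. With the load optimized in both cases, the gain is at least $1/(4\theta)$.

For the proof, we confine the point $x$ to a labyrinth of narrow channels. Its forks measure the force, the branch being followed stores the results, and its height serves as a battery. Computing by motion through a labyrinth goes back to Bennett [14]. Autonomous demons [15] and universal potential wells [16] are related ideas.

### 2.5 The labyrinth

**Target motion.** Fix $0<g<g_0=(1+a)\rho/(\rho+b)$. Let $u_*$ be the stationary solution of $\dot u_*=-\rho u_*+g\xi$, and put $v_*=\dot u_*+au_*$. Then

$$\langle\xi\cdot u_*\rangle=\frac g{1+\rho},\qquad \langle|u_*|^2\rangle=\frac{g^2}{\rho(1+\rho)},\qquad \langle|\dot u_*|^2\rangle=\rho\langle|u_*|^2\rangle . \tag{8}$$

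As $g\uparrow g_0$, the power and efficiency of this motion tend to $\Pi(\rho)$ and $\eta(\rho)$. A massless device moving in this way stores energy at the rate $r_*=v_*\cdot(\xi-\theta u_*-v_*)$, whose mean is positive:

$$w=\langle r_*\rangle=\frac{(\rho+b)\,g\,(g_0-g)}{\rho(1+\rho)}>0 .$$

Note that $v_*=g(\xi-\theta u_*)+\beta u_*$, with $\beta=g\theta+a-\rho$.

**Tracks.** A *track* is a finite graph $G$ of straight segments in $\mathbb R^N$, with a continuous height $\varphi$ that is affine on each segment. A segment leaving a vertex in direction $e$ with slope $h$ *descends* if $h<f\cdot e$ and *ascends* if $h>f\cdot e$. A *crest* is a vertex joining just two collinear segments, across which $\varphi$ is concave.

A *track motion* is an absolutely continuous path $x$ in $G$, together with a solution of $\dot u=\dot x-au$, that obeys two rules:

- **R1.** Inside a segment, $\dot x=(f\cdot e-h)e$.
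- **R2.** The path does not rest for a time interval at a crest, nor at a vertex where one segment descends and all the others ascend.

We choose $T$ large, and then $\delta,\Delta,\ell$ small, in that order. Put $F=T^3$. The track has three kinds of parts:

- A *gate* is a segment with direction $e$ and slope $h$. It is entered at an interior point, and has a forward and a backward arm, each ending in an exit.
- A *stair* is a unit segment of slope 1, entered at its foot and left at its top.
- A *link* is a polygon of length $O(\ell)$, with slope at most $-3NF$, from an exit to the next entrance. It begins by prolonging the segment just left, so every exit is a crest.

If $|f|\le F$, links are crossed forward at speed at least 1, and never backward. In a gate, $\dot x=(f\cdot e-h)e$ holds almost everywhere until exit. Indeed, on an interval where $f\cdot e\ne h$ the motion is monotone, and by R2 it meets each vertex at most once. The same equation holds on a stair, except that the point waits at the foot while $f\cdot e\le1$.

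**Runs.** A *run* has up to $\lceil T/\Delta\rceil$ steps. Step $i$ carries a nominal position, voltage and height $(x_i,\hat u_i,E_i)$, starting from $(0,0,0)$ at the root. It has three stages.

1. At $x_i$, the point passes through gates with arms of length $\ell$, one for each coordinate direction $j$ and each slope in $\delta\mathbb Z\cap[-F,F]$. The reading $\hat f_j$ is the largest slope that gave a forward exit, or $-F$ if none did.
2. The command $v_i$ is a point of the shell $\sqrt\delta\le|v|\le T$. It is chosen nearest to $0$ if $i\Delta<\sqrt T$, and nearest to $g\hat f+\beta\hat u_i$ otherwise.
3. The point enters a *working gate* with $e=v_i/|v_i|$ and slope $\hat f\cdot e-|v_i|$. Its backward arm has length $\ell$ and ends the run. Its forward arm has length $|v_i|\Delta$ and leads to

$$x_{i+1}=x_i+v_i\Delta,\qquad \hat u_{i+1}=\hat u_i+(v_i-a\hat u_i)\Delta,\qquad E_{i+1}=E_i+v_i\cdot(\hat f-v_i)\Delta . \tag{9}$$

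Each exit leads to its own copy of what follows, so the runs form a finite tree.

To a leaf with position $x$ and height $E$ we attach a chain of stairs that ends at the origin and stays within radius $|x|+2$. With $E_-=\max(-E,0)$, it has at least $E_-+1$ and at most $O(1+|x|+E_-)$ stairs. Its last link joins the root.

We shift each gate and stair, with its prolongations, by a generic vector shorter than $\ell$, and route each link through a generic intermediate point. Because $N\ge3$, no unintended crossings remain. Actual heights differ from nominal ones by $O(\ell)$, so the last link of each chain can be as steep as required.

For large $T$, the unit neighborhood of $G$ lies in $|x|\le2T^2$. The variable $q=x-u$ obeys $\dot q=a(x-q)$, so the condition

$$|x-u|\le3T^2 \tag{10}$$

is eventually reached and then preserved. It implies $|f|\le F$ whenever $|\xi|\le\log T$.

**Lemma 1.** *Given $\varepsilon>0$, one can choose $T,\delta,\Delta,\ell$ and a set $\mathcal G$ of paths $(\xi,u_*)$ on $[0,T^6]$, of probability at least $1-\varepsilon$, with the following property. On $\mathcal G$, every track motion obeying (10) has $|u-u_*|\le\varepsilon$ outside a set of times of measure $\varepsilon T^6$.*

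*Proof.* With probability tending to one as $T\to\infty$, the following hold on $[0,T^6]$:

- (a) $|\xi|,|u_*|\le\log T$.
- (b) On every interval of length at most $T$, the integrals of $v_*$ and of $r_*-Nw$ have modulus at most $T^{2/3}$.
- (c) Every interval of length $T^{1/6}$ contains, for each unit vector $e$, a unit interval on which $\xi\cdot e\ge2\theta+3$.
- (d) No projection $\xi\cdot e$ is smooth on any interval.

Property (a) follows from Gaussian tails, and (d) from the nondegenerate quadratic variation.

The integrals in (b) have mean zero and variance $O(T)$, and have degree at most two in a Gaussian process. Their $p$-th moments are therefore $O(T^{p/2})$ [17]. A union bound over integer endpoints, together with (a), gives (b).

For (c), it suffices that $\xi$ spend a unit of time within distance 1 of each of the $2N$ points at distance $(2\theta+4)\sqrt N$ along the axes. A block of duration $\log T$ that starts with $|\xi|\le\log T$ achieves a given visit with probability bounded below. Each interval contains of order $T^{1/6}/\log T$ blocks, so a union bound gives (c).

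Fix $T$ large, and let $\mathcal G$ be a compact set of such paths with probability at least $1-\varepsilon$.

*Timing.* The time spent in a gate tends to zero with the gate's length, uniformly on $\mathcal G$. Otherwise, compactness would give an interval on which $x$ is constant, $u\propto e^{-at}$ and $f\cdot e=h$. This contradicts (d).

Given $\delta$, choose $\Delta\le\delta$ so that working gates are left within unit time, and so that $f$ varies by less than $\delta$ during the first $2\Delta$ of any step. Then choose $\ell$ so that the measurements and links of a step take less than $\delta\Delta$.

A forward exit from a measuring gate implies $f_j>h$ at some instant, and a backward exit implies $f_j<h$. In any step followed from its beginning, therefore, $\hat f=f+O(\delta)$. The working gate is then crossed forward at speed $|v_i|+O(\delta)$, and the step lasts $\Delta(1+O(\sqrt\delta))$.

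*A complete run.* Equation (9) is thus an Euler scheme for

$$\dot x=v,\qquad \dot{\hat u}=v-a\hat u,\qquad \dot E=v\cdot(f-v).$$

Here $v=0$ up to time $\sqrt T$, and afterwards $v$ is the projection of $gf+\beta\hat u$ on the ball $|v|\le T$. By Gronwall's inequality, the error tends to zero with $\delta$, uniformly on $\mathcal G$.

In the limiting system, $|u|\le1$ and $\hat u=0$ at time $\sqrt T$. While the projection is inactive,

$$\frac d{dt}(u-\hat u)=-a(u-\hat u),\qquad \frac d{dt}(\hat u-u_*)=-\rho(\hat u-u_*)-g\theta(u-\hat u).$$

So $u-u_*$ and $v-v_*$ decay exponentially from size $O(\log T)$, and the projection never becomes active. For small $\delta$, it follows that $|u-u_*|\le\varepsilon$ after time $2\sqrt T$ in the run. By (b), the run ends with $|x|\le2T^{2/3}$ and $E>0$.

*The return.* After a time $T^{1/6}$ on one stair, $|u|\le2$. By (c), the stair is then cleared within a further $T^{1/6}$. The return from a complete run thus takes $O(T^{5/6})$.

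From an arbitrary starting point, the current run ends within $O(T)$, with $|x|=O(T^2)$ and $E_-=O(T^5)$. The root is then reached within $O(T^{31/6})$. Altogether, the fraction of $[0,T^6]$ on which tracking can fail is $O(T^{-1/6})$. ∎

### 2.6 From the labyrinth to a potential

**Lemma 2.** *In the setting of Lemma 1, there is a smooth admissible $U$ on a bounded set $\Omega$ with the following property. Start the massless dynamics $\dot x=f-\nabla U$ from any state obeying (10) that is independent of the future noise increments. With probability at least $1-3\varepsilon$, one has $|u-u_*|\le2\varepsilon$ outside a set of measure $2\varepsilon T^6$ in $[0,T^6]$.*

*Proof.* In this proof, constants may depend on the track but not on the large stiffness $K$. For each segment $j$, put

$$U_j(x)=\min_{p\in\text{segment }j}\Big[\varphi(p)+\frac K2|x-p|^2\Big].$$

Let $W$ be $\min_jU_j$ mollified at radius $K^{-2}$. Each $\nabla U_j$ is $K$-Lipschitz, so

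$$\nabla W=\sum_j\lambda_j\nabla U_j+O(1/K). \tag{11}$$

The convex weights $\lambda_j$ are carried by the *active* segments, those that attain the minimum within distance $K^{-2}$ of $x$.

*Confinement.* Let $d$ be the distance from $x$ to $G$, let $\pi x$ be a nearest point, and let $\pi_jx$ be the projection on segment $j$. For a small fixed $r$ and $d\le r$,

$$W=\varphi(\pi x)+\tfrac K2d^2+O(d+1/K),\qquad |\nabla W|\ge cKd-C . \tag{12}$$

The first relation holds because $\varphi$ is Lipschitz. For the same reason, active segments lie within $d+O(1/K)$ of $x$ and have $\nabla U_j=K(x-\pi_jx)+O(1)$. This proves the second relation if only one segment is active. If several are, they share a vertex $o$ with $|x-o|=O(d+1/K)$. The relation then follows from Eq. (11) and $(x-\pi_jx)\cdot(x-o)\ge d^2$.

Set $\Omega=\{W<Kr^2/4\}$, on which $d<r$, and set $U=\Psi(W)$. Here $\Psi$ is smooth and convex, equals the identity below $Kr^2/8$, and diverges at $Kr^2/4$.

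On $\mathcal G$ the massless motion obeys $\dot W\le(F^2-|\nabla W|^2)/2$. By Eq. (12), $|\nabla W|^2\ge c'K(W-\max\varphi)$ whenever $W\ge\max\varphi+1$. So after a time that vanishes as $K\to\infty$, $W$ stays below $\max\varphi+1$ and $U=W$.

From then on, $\int|\nabla W|^2$, $\int|\dot x|^2$ and $K^2\int d^2$ are bounded. Any sequence of motions with $K\to\infty$ therefore has a subsequence converging locally uniformly on $(0,T^6]$ to an absolutely continuous path in $G$. Along a further subsequence, $u$ converges too, and $W\to\varphi(x(t))$ at almost every time.

Near an interior point of a segment, $e\cdot\nabla W=h$ exactly. Hence the limit obeys R1.

*Vertices with one descending segment.* Put the vertex at the origin. Let its segments have directions $e_j$ and slopes $h_j$, and write $s_j=h_j-f\cdot e_j$. Suppose that $s_1\le-\zeta$ and $s_j\ge\zeta$ for $j\ne1$, with $\zeta>0$. With

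$$y=Kx-f,\qquad n_j=(y\cdot e_j-s_j)_+,\qquad n=\max_jn_j,$$

one finds near the vertex

$$U_j-f\cdot x=\text{const}+\frac{|y|^2-n_j^2}{2K},$$

with the same constant for all $j$. Active segments have $n_j=n+O(1/K)$, so

$$\nabla W-f=y-n\sum_j\lambda_je_j+O(1/K).$$

Up to $O(1/K)$, there are three cases:

- If $n\le\zeta/4$, the $e_1$ component of this vector is at most $-\zeta/2$.
- If $n>\zeta/4$ and some $j\ne1$ is active, the $e_j$ component is at least $s_j$.
- If $n>\zeta/4$ and only segment 1 is active, the $e_1$ component equals $s_1$.

Thus $|\nabla W-f|\ge\zeta/4$ near the vertex. On an interval where $f$ stays within $\zeta/8$ of a constant $f_0$,

$$\frac d{dt}(W-f_0\cdot x)\le-\tfrac12|\nabla W-f|^2\le-\zeta^2/32 .$$

If the limit path rested at the vertex, $W-f_0\cdot x$ would converge to the same value at almost every time. This is a contradiction.

*Crests.* Near a crest with direction $e$, $W$ is the sum of $K|x_\perp|^2/2$ and a concave function of $x\cdot e$. Fix a time interval $I$, and let $Z$ be the normalized increment of $B\cdot e$ over $I$. Condition on the initial state and on the part of the noise independent of $Z$. On $I$, $\xi\cdot e$ is then a fixed function plus $Z\psi(t)$, with $\psi>0$ after the start of $I$.

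Suppose two values $Z_1>Z_2$ both keep $x$ within a small distance $r'$ of the crest throughout $I$. The differences $\tilde p$ and $\tilde q$ of $x\cdot e$ and $(x-u)\cdot e$ start from zero and obey

$$\dot{\tilde p}=(\omega(t)-\theta)\tilde p+\theta\tilde q+(Z_1-Z_2)\psi,\qquad \dot{\tilde q}=a(\tilde p-\tilde q),$$

where $\omega\ge0$ by concavity. The off-diagonal coefficients are positive, so $\tilde p,\tilde q\ge0$. Hence $\dot{\tilde p}\ge-\theta\tilde p+(Z_1-Z_2)\psi$, and $2r'\ge c_I(Z_1-Z_2)$ with $c_I>0$ independent of $K$.

The probability of staying within $r'$ of the crest throughout $I$ is therefore at most $C_Ir'$. Choose a radius $r_I$ for each rational interval $I$, so that these probabilities, summed over intervals and crests, total at most $\varepsilon$. Call the union of these events $\mathcal N_K$.

*Conclusion.* Suppose the lemma failed along a sequence $K\to\infty$, with the initial states realized on one probability space. After removing $\mathcal N_K$ and the complement of $\mathcal G$, the failure events would still have probability above $\varepsilon$. Some outcome would then belong to infinitely many of them. For that outcome, a subsequence converges to a path obeying R1 and R2 that violates Lemma 1. ∎

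### 2.7 Restoring the mass

*Proof of Theorem 2.* Fix the potential $U=\Psi(W)$ of Lemma 2, and let $\mu\le1$. By Eq. (1),

$$\frac d{dt}(\mu v\cdot\nabla W)=\mu\,v\cdot(\nabla^2W)v+(f-v)\cdot\nabla W-\Psi'|\nabla W|^2 .$$

The derivatives of $W$ are bounded on $\Omega$, and the long-time average of $\mathbb E|v|^2$ is at most $N$. Averaging this identity therefore bounds the long-time average of $\mathbb E\,\Psi'|\nabla W|^2$, uniformly in $\mu$. That function diverges at the wall, by Eq. (12). So there is a compact set $\mathcal K\subset\Omega\times\mathbb R^N$, independent of $\mu$, outside which $(x,v)$ lies with time-averaged probability less than $\varepsilon$.

Consider a window of length $T^6$ that starts in $\mathcal K$ and obeys (10). For each noise path, Eq. (2) keeps $x$ in a compact subset of $\Omega$ and gives $\mu|v|=O(\sqrt\mu)$. Also,

$$\frac d{dt}(x+\mu v)=f-\nabla U(x).$$

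By Gronwall's inequality, $(x,u)$ converges to the massless solution as $\mu\to0$, uniformly over these initial states. For small $\mu$, the two voltages thus differ by less than $\varepsilon$ with probability at least $1-\varepsilon$.

We now apply Lemma 2 to each window and average over its starting time. The time-averaged probability that $|u-u_*|>3\varepsilon$ is then at most $7\varepsilon$.

Since $\langle|u|^2\rangle\le1/(4\theta a)$ and $(\xi,u_*)$ is Gaussian, the Cauchy–Schwarz inequality on the exceptional set gives

$$\langle|u|^2\rangle\ge\langle|u_*|^2\rangle-o(1),\qquad \langle\xi\cdot u\rangle=\langle\xi\cdot u_*\rangle+o(1)$$

as $\varepsilon\to0$. By Eq. (3), the input power is $(1+a)\langle\xi\cdot u\rangle$. Inserting Eq. (8), and choosing first $g$ close to $g_0$ and then $\varepsilon$ small, proves the theorem. ∎

## 3 Discussion

In the small-mass limit, the design problem of [2] has the exact answer (7) when all potentials are allowed. Three units suffice to approach it, and additional units give no further gain per unit. The advantage of linear devices suggested by white-noise studies [3] does not carry over to coupled piezoelectric units under OU noise.

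For the circuit used in [2] ($a=1/2$, $\theta=1$), the small-mass optimum is $P^*\approx0.243$, at efficiency $0.43$. The best linear network gives $P=2/15$ at efficiency $2/9$. The gain in power is 82%.

Inertia limits this gain, because friction sets the rate at which the device can discard what it has learned about the force. At the value $\mu=1$ of [2], Theorem 1 gives $P\le0.1459$, whereas the free unit delivers $5/36\approx0.1389$. No admissible coupling of any number of units can therefore exceed the free unit by 5.1% or more. This ratio does not depend on the noise amplitude.

For each circuit there is also one mass, given by $aS^2=S+2(a+\theta)$, at which $(a+\theta)/S=\rho_*$. At that mass the free unit is exactly optimal among all networks.

The result has limits. The labyrinth is very large, multistable and bounded by walls, and the proof gives no useful estimate of $\mu_0$. It establishes the fundamental limit rather than a practical design. The exact optimum at general mass, and the small-mass optimum for $N=1$ and $N=2$, remain open.
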